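\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Strong convergence rate and normal deviations in averaging principle for singular stochastic hyperbolic-parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an averaging principle for a slow wave equation and a fast heat equation on the two-dimensional torus, driven by space-time white noises and fully coupled through Wick-renormalized polynomials. The only structural condition is that the fast drift has leading term $-\lambda y^m$ with $\lambda>0$ and $m\ge3$ odd. No strong dissipativity, smallness or gradient structure of the coupling is required. Conditionally on the slow noise, and up to the lifetime of the averaged equation, the slow component converges with strong order $1/2$ and with every weak order below $1$. The normalized error converges to the solution of a linear stochastic wave equation, and the order $1/2$ is exact.
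\end{abstract}

\section{Introduction}

This paper starts from the work of Fu et al.\ \cite{FWLL}. It concerns the rate of averaging for a wave equation coupled to a fast heat equation, in a regime where the equations are singular and have to be renormalized.

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $A=1-\Delta$. For $0<\eps\le1/2$ we consider
\begin{align}
&\partial_t^2X^\eps_t=-AX^\eps_t+{:}f(X^\eps_t,Y^\eps_t){:}+\sigma\dot W^1_t,\label{slow}\\
&\partial_tY^\eps_t=\frac1\eps\big(-AY^\eps_t+{:}g(X^\eps_t,Y^\eps_t){:}\big)+\sqrt{\frac2\eps}\,\dot W^2_t,\label{fast}\\
&X^\eps_0=X_0,\qquad \partial_tX^\eps_t|_{t=0}=\dot X_0,\qquad Y^\eps_0=Y_0.\label{init}
\end{align}
Here $\dot W^1,\dot W^2$ are independent space-time white noises, $f$ and $g$ are polynomials, and the colons denote Wick renormalization.

The system describes a vibrating membrane coupled to a thermal field that relaxes quickly. White noise is the forcing that the fluctuation-dissipation relation prescribes for such a field. A typical example is $f=-x^3-xy^2$, $g=-y^3+cy-x^2y$ with $c$ large, where the fast field lives in a double-well potential. In two dimensions the solutions are distributions, and their powers exist only after infinite constants have been subtracted. For a single equation this was carried out by Da Prato and Debussche \cite{DD} in the parabolic case and by Gubinelli, Koch and Oh \cite{GKO} in the hyperbolic case.

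As $\eps\to0$ one wants a closed equation for the slow component. For stochastic differential equations this reduction goes back to Khasminskii \cite{Kh}. It was extended to stochastic partial differential equations (SPDEs) by Cerrai and Freidlin \cite{CF} and Cerrai \cite{C1,C2}, without rates. Normal deviations were studied in \cite{C3}.

For the speed of convergence, Br\'ehier \cite{B1} obtained every strong order below $1/2$ for parabolic systems without slow noise. For hyperbolic-parabolic systems on an interval, Fu et al.\ obtained the order $1/4$ in \cite{FWL}. In \cite{FWLL} they asked whether the finite-dimensional order $1/2$ can be reached in infinite dimensions. They proved it for trace-class noise, coefficients with bounded derivatives and a strongly dissipative fast equation. Weak errors were treated in \cite{FWLL2}. R\"ockner, Xie and Yang \cite{RXY1} then proved strong order $1/2$, weak order $1$ and normal deviations in any dimension, for trace-class noise, $f$ of linear growth and bounded $g$. Optimal rates for parabolic systems can be found in \cite{B2,GSX,RXY2}. None of these results covers equations that need renormalization. Berglund and Nader \cite{BN} studied singular equations with a prescribed slowly varying parameter and weak noise, where there is neither feedback nor averaging over an invariant measure.

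To our knowledge, this paper gives the first averaging principle for a slow-fast system of renormalized SPDEs, and it does so with the exact rate. The averaged equation is a renormalized wave equation. Its drift is the mean of ${:}f{:}$ under a $P(\phi)_2$ measure whose coefficients are distributions. Let $\bar X$ be its solution. We show that almost surely, for every $T$ smaller than the lifetime of $\bar X$, every $s<1$ and every $p\ge1$,
\[
\E\Big[1\wedge\sup_{t\le T}\big(\|X^\eps_t-\bar X_t\|^2_{H^s}+\|\dot X^\eps_t-\dot{\bar X}_t\|^2_{H^{s-1}}\big)^{p/2}\,\Big|\,W^1\Big]\le C\eps^{p/2}.
\]
We also obtain every weak order below $1$, a functional central limit theorem and a matching lower bound. The constant depends on the realization of $W^1$. The restriction on $T$ and the truncation at $1$ are there because $f$ is an arbitrary polynomial, so solutions may blow up.

There are two obstacles. First, without strong dissipativity there is no contraction estimate for two fast solutions driven by the same noise. Girsanov's theorem does not apply directly either, because changing the slow variable changes the fast drift by a distribution outside $L^2$. Second, in the norms in which the equations are solved, the Wick powers of the slow component have almost no regularity in time. Freezing the slow component in those norms costs far more than $\sqrt\eps$.

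Both obstacles are removed by Lemma \ref{entropy}. It bounds the relative entropy between the laws of two fast motions at a fixed time by the difference of their drifts in $H^{\beta-1}$, for arbitrarily small $\beta>0$. In this weak norm the Wick powers of a wave are almost Lipschitz in time. It follows that the fast motion is in local equilibrium up to an error of order almost $\eps$. A martingale decomposition then gives the rate. No Poisson equation is used.

Several tools are borrowed. The a priori bound in Section 3 follows Mourrat and Weber \cite{MW} and Tsatsoulis and Weber \cite{TW}; the latter also proved uniform mixing for the cubic equation with constant coefficients. Coupling by change of measure is due to Arnaudon, Thalmaier and Wang \cite{ATW}, and Bailleul \cite{Ba} used it for a singular equation with two different initial values. Fixed-time entropy bounds for the $\Phi^4_2$ dynamics appear in \cite{BDW}. The construction of the invariant measure is Nelson's (see \cite{Si}), and the martingale decomposition is McLeish's \cite{Mc}.

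Section 2 fixes the assumptions and the renormalization. Section 3 constructs the solutions. Section 4 proves the entropy bound and the ergodicity of the frozen equation. Section 5 compares the true and frozen fast motions. The main results, Theorems \ref{strong} and \ref{normal}, are in Section 6. The Gaussian estimates are proved in Section 7.

\section{Preliminary}

The torus carries the normalized Lebesgue measure. We write $\langle\cdot,\cdot\rangle$ for the duality pairing, $\|\cdot\|$ for the $L^2$ norm, $\|\phi\|_\alpha=\|A^{\alpha/2}\phi\|$ for the $H^\alpha$ norm, and $\langle n\rangle=(1+|n|^2)^{1/2}$. Let $\C^\alpha$ be the closure of the smooth functions in the Besov space $B^\alpha_{\infty,\infty}$, with norm $|\cdot|_\alpha$. The space $\C^{0-}=\bigcap_{\alpha>0}\C^{-\alpha}$ is Polish. We use the standard Besov embeddings and interpolation inequalities, the bound $|e^{-\tau A}\phi|_{\alpha+2\gamma}\lesssim\tau^{-\gamma}|\phi|_\alpha$ for $\gamma\ge0$, and the product rules (see \cite{BCD})
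\begin{align}
\|\phi\phi'\|_{B^{-\alpha}_{p,\infty}}&\lesssim|\phi|_{-\alpha}\|\phi'\|_{B^{\alpha'}_{p,\infty}},&&0<\alpha<\alpha',\quad 1\le p\le\infty,\label{rule1}\\
\|\phi\phi'\|_{\alpha+\alpha'-1}&\lesssim\|\phi\|_\alpha\|\phi'\|_{\alpha'},&&\alpha,\alpha'<1,\quad\alpha+\alpha'>0.\label{rule2}
\end{align}
Let $\HH^\alpha=H^\alpha\times H^{\alpha-1}$ and $\iota\phi=(0,\phi)$. The solution operators $S_t$ of $\partial_t^2w+Aw=0$, acting on $(w,\partial_tw)$, form a unitary group on each $\HH^\alpha$.

The following assumptions hold throughout.

\medskip
(A1) $f(x,y)=\sum_kf_k(x)y^k$ is a real polynomial, and $\sigma\in\mathbb R$.

(A2) $g(x,y)=-\lambda y^m+\sum_{k<m}g_k(x)y^k$, where $\lambda>0$, $m\ge3$ is odd and the $g_k$ are real polynomials.

(A3) $U_0=(X_0,\dot X_0)\in\HH^1$ and $Y_0\in\C^{0-}$ are deterministic.
\medskip

Let $\nu=1+\max(\deg f,\deg g)$. We fix
\begin{equation}\label{param}
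\kappa=\frac1{2(m+1)^2},\qquad0<\delta\le\frac{\kappa}{2(\nu+2)},\qquad s=1-\delta,\qquad\beta=\nu\delta,\qquad\theta=1-4\beta.
\end{equation}
Then $\kappa\le1/32$ and $\theta\ge15/16$. The number $\delta$ may be taken arbitrarily small.

\begin{lemma}\label{products}
Let $\Pi=w_1\cdots w_n$ with $0\le n\le\nu$ and $\|w_i\|_s\le1$. For $0<\alpha\le\delta$,
\begin{align}
&|b\Pi|_{-\kappa}+\|b\Pi\|_{-\alpha}\lesssim|b|_{-\alpha/2},\label{prod1}\\
&\|b\Pi\|_{\beta-1}\lesssim\|b\|_{2\beta-1},\qquad\|bh\Pi\|_{\beta-1}\lesssim|b|_{-\delta/2}\|h\|_{2\beta}.\label{prod2}
\end{align}
The bound \eqref{prod1} also holds when $\delta$ is replaced by $2\delta$ and $s$ by $s-\delta$.
\end{lemma}

\begin{proof}
By \eqref{rule2}, $\Pi$ is bounded in $H^{1-\beta}\subset B^\delta_{p,\infty}$, where $2/p=\beta+\delta$. By \eqref{rule1}, $\|b\Pi\|_{B^{-\alpha/2}_{p,\infty}}\lesssim|b|_{-\alpha/2}$. This space embeds in $H^{-\alpha}$. It embeds in $\C^{-\kappa}$ because $(\nu+2)\delta\le\kappa$, which remains true for $2\delta$. For \eqref{prod2}, apply \eqref{rule2} to the pairs $(b,\Pi)$ and $(b\Pi,h)$.
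\end{proof}

Let $N$ run through $1,2,4,\dots$. Let $\pi_N$ be the Fourier multiplier with symbol $\chi(n/N)$, where $\chi$ is smooth, even, compactly supported, valued in $[0,1]$ and equal to $1$ near $0$. Let $\He_k(\cdot\,;c)$ be the monic Hermite polynomial of degree $k$ and variance $c$. We denote by $\mu$ the centered Gaussian measure on $\C^{0-}$ with covariance $A^{-1}$, and put $c_N=\sum_n\chi(n/N)^2\langle n\rangle^{-2}$. For a cylindrical Wiener process $W$ on $L^2$ and $v\in\C^{0-}$, set
\[
\Psi_t=\sigma\int_0^t\frac{\sin((t-r)\sqrt A)}{\sqrt A}\,dW^1_r,\qquad Z^v_\tau=e^{-\tau A}v+\sqrt2\int_0^\tau e^{-(\tau-\tau')A}\,dW_{\tau'}.
\]
Both processes have continuous paths in $\C^{0-}$. Let $c_N^1(t)$ be the pointwise variance of $\pi_N\Psi_t$. The next two propositions are proved in Section 7.

\begin{proposition}\label{gauss1}
The limits $\psi_i(t)=\lim_N\He_i(\pi_N\Psi_t;c^1_N(t))$ exist in every $L^p(\Omega;\C^{-\alpha})$, $\alpha>0$, locally uniformly in $t$. They have versions that are almost surely locally $\gamma$-H\"older continuous in $\C^{-\gamma'}$ for all $0<\gamma<\gamma'<1$.
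\end{proposition}

\begin{proposition}\label{gauss2}
Let $Z=Z^0_\tau$ with $\tau>0$, or let $Z$ have law $\mu$ and $\tau=\infty$. Let $\psi\in\C^{0-}$ be deterministic. Then $\psi\He_k(\pi_NZ;c_N)$ converges almost surely in $\C^{0-}$ and in every $L^p(\Omega;\C^{-\alpha})$. Uniformly in $N$, for $0<\alpha\le1/4$,
\begin{align*}
\|\psi\He_k(\pi_NZ;c_N)\|_{L^p(\Omega;\C^{-7\alpha})}&\lesssim(1+\log_+\tau^{-1})^k|\psi|_{-\alpha},\\
\|\psi\He_k(\pi_NZ;c_N)\|_{L^p(\Omega;H^{2\beta-1})}&\lesssim(1+\log_+\tau^{-1})^k\|\psi\|_{3\beta-1}.
\end{align*}
If $Z$ has law $\mu$ and $b\in H^{-1/4}$, then $\langle b,\He_k(\pi_NZ;c_N)\rangle$ converges in $L^2(\Omega)$ with error at most $CN^{-1/2}\|b\|_{-1/4}$.
\end{proposition}

\emph{From now on we fix a realization of $W^1$ with the regularity in Proposition \ref{gauss1}.} Unless stated otherwise, $\E$ and $\mathbb P$ refer to the fast noise only, so the $\psi_i$ are deterministic.

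Call $v\in\C^{0-}$ \emph{$t$-regular} if the limits
\[
\Xi_{ik}(t,v)=\lim_N\psi_i(t)\He_k(\pi_Nv;c_N),\qquad0\le i,k\le\nu,
\]
exist in $\C^{0-}$. Otherwise put $\Xi_{ik}(t,v)=0$. These maps are Borel. We write $|\Xi|_{-\alpha}=\max_{i,k}|\Xi_{ik}|_{-\alpha}$, and similarly for other norms. A pair $a=(t,w)$ with $w\in H^s$ stands for the slow state $\Psi_t+w$. For a polynomial $\phi$ in two variables of degree at most $\nu$, the renormalized expression ${:}\phi(\Psi_t+w,v){:}$ is defined as
\begin{equation}\label{wick}
\phi(a,v)=\sum_{i,k}\frac{\partial_1^i\partial_2^k\phi(w,0)}{i!\,k!}\,\Xi_{ik}(t,v).
\end{equation}
By \eqref{prod1} it belongs to $\C^{-\kappa}\cap H^{-\delta}$. If $v$ is $t$-regular and $y\in\C^{3/2}$, the binomial formula for Hermite polynomials shows that $v+y$ is $t$-regular and
\begin{equation}\label{shift}
\Xi_{ik}(t,v+y)=\sum_j\binom kj\Xi_{ij}(t,v)\,y^{k-j},\qquad\phi(a,v+y)=\sum_j\frac1{j!}(\partial_2^j\phi)(a,v)\,y^j.
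\end{equation}

\begin{definition}
Let $Z^{Y_0}$ be built from $W_\tau=\eps^{-1/2}W^2_{\eps\tau}$. A solution of \eqref{slow}--\eqref{init} is an adapted pair $X^\eps_t=\Psi_t+w^\eps_t$, $Y^\eps_t=Z^{Y_0}_{t/\eps}+y^\eps_t$ such that $U^\eps=(w^\eps,\partial_tw^\eps)$ is continuous in $\HH^s$, $y^\eps$ is continuous in $\C^{3/2}$, and
\begin{equation}\label{mild}
U^\eps_t=S_tU_0+\int_0^tS_{t-r}\iota f\big((r,w^\eps_r),Y^\eps_r\big)dr,\qquad y^\eps_t=\frac1\eps\int_0^te^{-(t-r)A/\eps}g\big((r,w^\eps_r),Y^\eps_r\big)dr.
\end{equation}
\end{definition}

\begin{remark}
Given $T,R>0$, we put $\mathbb A=[0,T]\times\{w:\|w\|_s\le R\}$. Constants $C,c>0$ may depend on $f,g,\delta,T,R$, on the $\psi_i$ and on the exponent of the moment being estimated. In Sections 5 and 6 they may also depend on $Y_0$. They never depend on $\eps$.
\end{remark}

\section{Existence, uniqueness and energy inequality}

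We begin with the deterministic equation
\begin{equation}\label{rem}
\partial_\tau y+Ay=-\lambda y^m+\sum_{j=0}^{m-1}b_jy^j.
\end{equation}

\begin{lemma}\label{energy}
Let $p\ge2$ be even and $y\in\C^{3/2}$. Put $\mathsf M=\int y^p$ and $\mathsf K=\int(y^{p-2}|\nabla y|^2+y^p+y^{p+m-1})$. For every $\eta>0$ and $1\le j<m$,
\[
|\langle b,y^{p-1+j}\rangle|\le\eta\mathsf K+C_\eta(1+|b|_{-\kappa})^{2m}\mathsf M,\qquad|\langle b,y^{p-1}\rangle|\le\eta\mathsf K+C_\eta|b|_{-\kappa}^p.
\]
\end{lemma}

\begin{proof}
Duality with $B^\kappa_{1,1}$ and interpolation give $|\langle b,\phi\rangle|\lesssim|b|_{-\kappa}\|\phi\|_{L^1}^{1-\kappa}\|\phi\|_{W^{1,1}}^\kappa$. Since $H^1$ embeds in every $L^q$ with $q<\infty$, for integers $r\ge p-1$ we have
\[
\|y^r\|_{W^{1,1}}\lesssim\|y^{p/2}\|_1\,\|y^{r-p/2}\|\lesssim\mathsf K^{r/p}.
\]
The case $r=p-1$ and Young's inequality give the second claim.

Now let $r=p-1+j$ and $\vartheta=(j-1)/(m-1)$. H\"older's inequality gives $\|y^r\|_{L^1}\le\mathsf M^{1-\vartheta}\mathsf K^\vartheta$ and $\mathsf M^{(p+m-1)/p}\le\mathsf K$. Hence
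\[
|\langle b,y^r\rangle|\lesssim|b|_{-\kappa}\big(\mathsf M^{1-\vartheta}\mathsf K^\vartheta\big)^{1-\kappa}\mathsf K^{\kappa r/p}\Big(\frac{\mathsf K}{\mathsf M^{(p+m-1)/p}}\Big)^{\kappa\vartheta}=|b|_{-\kappa}\mathsf M^{1-\gamma}\mathsf K^\gamma,
\]
where $\gamma=\vartheta+\kappa r/p$. As $r/p\le m/2$, we have $1-\gamma\ge\frac1{m-1}-\frac{\kappa m}2\ge\frac1{2m}$. Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{det}
Suppose that $B=1+\max_j|b_j|_{-\kappa}$ lies in $L^q_{\rm loc}$ for all $q<\infty$. For each $y_0\in\C^{3/2}$, equation \eqref{rem} has a unique mild solution in $C([0,\infty);\C^{3/2})$. There are $q$ and $C$, depending only on $m$ and $\lambda$, such that
\begin{equation}\label{cdfi}
|y_\tau|_{3/2}\le C\Big(h^{-1}+\int_{\tau-h}^\tau B^q\Big)^C,\qquad0<h\le1\wedge\tau.
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{rem} is locally Lipschitz from $\C^{3/2}$ to $\C^{-1/4}$, with constant $CB$. The heat semigroup maps $\C^{-1/4}$ to $\C^{3/2}$ with norm $C\tau^{-7/8}$. The contraction principle therefore gives a unique local solution. It suffices to prove \eqref{cdfi} for it.

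Let $p=10m$ and test \eqref{rem} with $y^{p-1}$. This is legitimate because, locally in time, $y$ is bounded in $W^{1,\infty}$ and $\partial_\tau y\in L^2H^{-1}$. Lemma \ref{energy} gives $\mathsf M'+c\mathsf K\le C(B^{2m}\mathsf M+B^p)$. Hence
\[
\mathsf M'+c\mathsf M^{1+(m-1)/p}\le CB^q
\]
for some $q\ge16$. Comparison with an ordinary differential equation yields $\mathsf M\le Ch^{-p/(m-1)}+C\int_{\tau-h}^\tau B^q$ on $[\tau_0,\tau]$, where $\tau_0=\tau-h/2$. Let $\mathsf P=1+\sup_{[\tau_0,\tau]}\|y\|_{L^p}$.

The characterization of Besov norms by differences gives $\|y^j\|_{B^{2\kappa}_{10,\infty}}\lesssim\mathsf P^m(1+|y|_{2\kappa})$ for $j\le m$. Also $|y|_{2\kappa}\lesssim|y|_{-1/4}^{1/2}|y|_{3/2}^{1/2}\lesssim\mathsf P|y|_{3/2}^{1/2}$. By \eqref{rule1} and the embedding $B^{-\kappa}_{10,\infty}\subset\C^{-1/4}$, the right side of \eqref{rem} has $\C^{-1/4}$ norm at most $CB\mathsf P^{m+1}(1+|y|_{3/2})^{1/2}$. Set
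\[
\mathsf Q=\sup_{\tau_0<\tau'\le\tau}(\tau'-\tau_0)^{7/8}(1+|y_{\tau'}|_{3/2}).
\]
Duhamel's formula from $\tau_0$ and H\"older's inequality give $\mathsf Q\lesssim\mathsf P+\mathsf P^{m+1}\|B\|_{L^q(\tau_0,\tau)}\mathsf Q^{1/2}$. This implies \eqref{cdfi}.
\end{proof}

Next we solve the fast equation in its own time scale. An \emph{input} is a continuous adapted process $a_\tau=(t_\tau,w_\tau)\in\mathbb A$ whose first component is deterministic. Consider
\begin{equation}\label{inputeq}
dY_\tau=\big(-AY_\tau+g(a_\tau,Y_\tau)\big)d\tau+\sqrt2\,dW_\tau,\qquad Y|_{\tau=0}=v\in\C^{0-}.
\end{equation}
Call a continuous path $z$ in $\C^{0-}$ \emph{good} if $z_\tau$ is $t_\tau$-regular for almost every $\tau$ and $|\Xi(t_\tau,z_\tau)|_{-\alpha}\in L^q_{\rm loc}$ for all $\alpha>0$ and $q<\infty$. For a good path, \eqref{shift} and Lemma \ref{det} show that
\[
Y_\tau=z_\tau+\int_0^\tau e^{-(\tau-\tau')A}g(a_{\tau'},Y_{\tau'})\,d\tau'
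\]
has exactly one solution with $Y-z$ continuous in $\C^{3/2}$. We denote it by $\mathcal Y(a,z)$. The map $\mathcal Y$ is Borel and nonanticipative.

The path $Z^v$ is almost surely good. This follows from Proposition \ref{gauss2}, Fubini's theorem, \eqref{shift} and the bound $|e^{-\tau A}v|_{2\alpha}\lesssim\tau^{-3\alpha/2}|v|_{-\alpha}$, in which $\alpha$ is arbitrarily small. The same bounds and dominated convergence give
\begin{equation}\label{approx}
\psi_i(t_\tau)\He_k(\pi_NZ^v_\tau;c_N)\longrightarrow\Xi_{ik}(t_\tau,Z^v_\tau)\quad\text{in }L^q(\Omega;L^q_{\rm loc}\C^{-\alpha}).
\end{equation}
The solution of \eqref{inputeq} is $Y=\mathcal Y(a,Z^v)$. By uniqueness, $Y_{\tau+\cdot}$ is the solution started from $Y_\tau$ with the shifted input and the shifted noise.

\begin{lemma}\label{moments}
Let $p<\infty$, $0<h\le1$, $\tau\ge h$ and $t,t'\in[0,T]$. Then $Y_\tau$ is almost surely $t$-regular, and
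\begin{align}
&\|Y_\tau-Z^0_\tau\|_{L^p(\Omega;\C^{3/2})}+\|\Xi(t,Y_\tau)\|_{L^p(\Omega;\C^{-\delta/2})}\le C_h,\label{mom1}\\
&\|\Xi(t,Y_\tau)-\Xi(t',Y_\tau)\|_{L^p(\Omega;H^{2\beta-1})}\le C_h|t-t'|^\theta.\label{mom2}
\end{align}
The constant $C_h$ does not depend on $v$, $\tau$ or the input. Moreover, uniformly in the input,
\begin{equation}\label{mom3}
\E\int_0^1|\Xi(t_\tau,Y_\tau)|_{-\delta/2}^p\,d\tau\le C(v).
\end{equation}
\end{lemma}

\begin{proof}
On $[\tau-h/2,\tau]$ the process $Y-Z^0$ solves \eqref{rem} with $b_j=(\partial_2^jg)(a_{\tau'},Z^0_{\tau'})/j!$. By \eqref{prod1}, $|b_j|_{-\kappa}\le C|\Xi(t_{\tau'},Z^0_{\tau'})|_{-\delta/2}$. Proposition \ref{gauss2} bounds all moments of this quantity, so \eqref{cdfi} bounds the first term in \eqref{mom1}.

Proposition \ref{gauss1} gives $\|\psi_i(t)-\psi_i(t')\|_{3\beta-1}\le C|t-t'|^\theta$. Hence, by Proposition \ref{gauss2}, the remaining bounds in \eqref{mom1} and \eqref{mom2} hold with $Z^0_\tau$ in place of $Y_\tau$. They pass to $Y_\tau$ by \eqref{shift}.

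For \eqref{mom3}, extend $Y-Z^v$ and the coefficients of its equation by zero to negative times. Then use \eqref{cdfi} with $h=1$, the moment bounds for $\Xi(t_\tau,Z^v_\tau)$ that gave \eqref{approx}, and \eqref{shift}.
\end{proof}

\begin{theorem}\label{exist}
System \eqref{slow}--\eqref{init} has a unique maximal solution on an interval $[0,\zeta^\eps)$. The lifetime $\zeta^\eps>0$ does not depend on $\delta$. If $\zeta^\eps<\infty$, then $U^\eps$ is unbounded in $\HH^s$.
\end{theorem}

\begin{proof}
By \eqref{shift}, the nonlinearities in \eqref{mild} are polynomials in $(w^\eps,y^\eps)$ with coefficients $\Xi_{ik}(t,Z^{Y_0}_{t/\eps})$. By \eqref{prod1} they are locally Lipschitz from $H^s\times\C^{3/2}$ to $H^{s-1}\cap\C^{-\kappa}$, with constants in every $L^q_{\rm loc}$. The contraction principle gives the maximal solution. If $U^\eps$ stays bounded on a bounded interval, so does $y^\eps$, by Lemma \ref{det}. Finally, \eqref{prod1} and (A3) show that $U^\eps$ is continuous in $\HH^{1-\alpha}$ on $[0,\zeta^\eps)$ for every $\alpha>0$.
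\end{proof}

\begin{remark}
This is the usual renormalized solution. In \eqref{slow}--\eqref{init}, apply $\pi_N$ to the noises and to $Y_0$, and replace each monomial $x^iy^k$ by $\He_i(x;c^1_N(t))\He_k(y;c_N)$. The remainders then solve \eqref{mild} with the coefficients $\He_i(\pi_N\Psi;c_N^1)\He_k(\pi_NZ^{Y_0};c_N)$. These converge to $\Xi_{ik}$ by Propositions \ref{gauss1} and \ref{gauss2}. The fixed point depends continuously on the coefficients, so the regularized solutions converge in probability, locally uniformly on $[0,\zeta^\eps)$.
\end{remark}

\section{Ergodicity for frozen equation}

The frozen equation is \eqref{inputeq} with a constant input $a\in\mathbb A$. Its solutions form a Markov process on $\C^{0-}$, with kernels $P^a_\tau(v,\cdot)$.

Write $\Ent$ for relative entropy. We use three standard facts. First, if $h$ is progressively measurable in $L^2$, then on any time interval
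\begin{equation}\label{foellmer}
\Ent\Big(\mathrm{Law}\Big(W+\int_0^\cdot h\Big)\,\Big|\,\mathrm{Law}(W)\Big)\le\frac12\,\E\int\|h\|^2.
\end{equation}
See \cite[Appendix A]{BKS}; the cylindrical case follows by projecting on finitely many modes. Second, the Bretagnolle--Huber inequality states that $d_{\rm TV}\le1-\frac12e^{-\Ent}$. Third, for a function $\phi$ with values in a Hilbert space,
\begin{equation}\label{hell}
\Big\|\int\phi\,d(\mu_1-\mu_2)\Big\|^2\le2\,\Ent(\mu_1|\mu_2)\int\|\phi\|^2\,d(\mu_1+\mu_2).
\end{equation}
This follows from the Cauchy--Schwarz inequality and $\int(\sqrt{d\mu_1}-\sqrt{d\mu_2})^2\le\Ent(\mu_1|\mu_2)$.

The next lemma is the key estimate. Note that the input in it may depend on the fast noise.

\begin{lemma}\label{entropy}
Let $Y$ solve \eqref{inputeq} with an input $(a_\tau)$ and initial value $v$. Let $a=(t,w)\in\mathbb A$ with $t$ deterministic, and let $v'\in v+\C^{3/2}$. Here $v,v',w$ may be $\F_0$-measurable. For $u>0$ put
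\begin{gather*}
\mathfrak g_\tau=g(a_\tau,Y_\tau)-g(a,Y_\tau),\qquad\Lambda_\tau=\Big(1+\max_{1\le j<m}|(\partial_2^jg)(a,Y_\tau)|_{-\kappa}\Big)^{2m},\\
J=\frac{\|v'-v\|^2}u+\int_0^u(u-\tau)^{\beta-1}\|\mathfrak g_\tau\|_{\beta-1}^2\,d\tau.
\end{gather*}
Then
\[
\Ent\big(\mathrm{Law}(Y_u|\F_0)\,\big|\,P^a_u(v',\cdot)\big)\le C\,\E\Big[J\Big(1+u\int_0^u\Lambda_\tau^2\,d\tau\Big)\,\Big|\,\F_0\Big].
\]
\end{lemma}

\begin{proof}
We condition on $\F_0$ and assume that the right side is finite. Put $\rho=u-\tau$ and $K_\tau=C_0\Lambda_\tau+3/(2\rho)$, with $C_0$ chosen below. Let $d$ solve
\begin{equation}\label{control}
\partial_\tau d+Ad=g(a,Y+d)-g(a,Y)-\mathfrak g-Kd,\qquad d_0=v'-v.
\end{equation}
The path $Y$ is almost surely good both for $(a_\tau)$ and for the constant input $a$. By \eqref{shift}, equation \eqref{control} therefore has the form \eqref{rem} on compact subintervals of $[0,u)$. It has an adapted solution that is continuous in $\C^{3/2}$ on $[0,u)$.

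Testing \eqref{control} with $d$ gives
\[
\frac12\partial_\tau\|d\|^2+\|d\|_1^2+\lambda\int d^{m+1}+K\|d\|^2=\sum_{j=1}^{m-1}\frac1{j!}\big\langle(\partial_2^jg)(a,Y),d^{j+1}\big\rangle-\langle\mathfrak g,d\rangle.
\]
By Lemma \ref{energy} with $p=2$, the sum is at most $\frac12\|d\|_1^2+\lambda\int d^{m+1}+C_0\Lambda\|d\|^2$ for a suitable $C_0=C_0(m,\lambda)$. Since $\|d\|_{1-\beta}^2\le\rho^\beta(\|d\|_1^2+\rho^{-1}\|d\|^2)$, we also have
\[
|\langle\mathfrak g,d\rangle|\le\tfrac12\rho^\beta\|\mathfrak g\|_{\beta-1}^2+\tfrac12\|d\|_1^2+\tfrac1{2\rho}\|d\|^2.
\]
Thus $\partial_\tau\|d\|^2+2\rho^{-1}\|d\|^2\le\rho^\beta\|\mathfrak g\|_{\beta-1}^2$, and so
\[
\frac{\|d_\tau\|^2}{(u-\tau)^2}\le\frac{\|d_0\|^2}{u^2}+\int_0^\tau(u-\tau')^{\beta-2}\|\mathfrak g_{\tau'}\|_{\beta-1}^2\,d\tau'.
\]
It follows that $\|d_\tau\|^2\le(u-\tau)J$ and, by Fubini's theorem, that $\int_0^u\rho^{-2}\|d\|^2\,d\tau\le J$. Consequently
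\begin{equation}\label{cost}
\lim_{\tau\uparrow u}\|d_\tau\|=0,\qquad\int_0^uK^2\|d\|^2\,d\tau\le CJ\Big(1+u\int_0^u\Lambda^2\,d\tau\Big).
\end{equation}

Let $\tilde W=W-2^{-1/2}\int_0^\cdot K_\tau d_\tau\,d\tau$, and let $\tilde Z$ be the process $Z^{v'}$ built from $\tilde W$. By \eqref{foellmer} and \eqref{cost}, the law of $\tilde W$ has finite entropy relative to that of $W$. Hence $\tilde Z$ is almost surely good on $[0,u]$. Adding the mild equations for $Y$ and $d$ gives
\[
(Y+d)_\tau=\tilde Z_\tau+\int_0^\tau e^{-(\tau-\tau')A}g\big(a,(Y+d)_{\tau'}\big)d\tau',\qquad\tau<u.
\]
By uniqueness, $Y+d=\mathcal Y(a,\tilde Z)$ on $[0,u)$. Letting $\tau\uparrow u$ gives $Y_u=\mathcal Y(a,\tilde Z)_u$. The same measurable function of $W$ has law $P^a_u(v',\cdot)$. Relative entropy does not increase under measurable maps, so \eqref{foellmer} and \eqref{cost} prove the claim.
\end{proof}

Let $G(x,y)=-\int_0^yg(x,y')\,dy'=\sum_{k=1}^{m+1}G_k(x)y^k$ and $V(a,v)=\langle G(a,v),1\rangle$.

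\begin{proposition}\label{ergodic}
For every $p<\infty$, $e^{-V(a,\cdot)}$ is bounded in $L^p(\mu)$ uniformly in $a\in\mathbb A$, and its integral is at least $1$. The probability measure
\[
\mu^a(dv)=\frac{e^{-V(a,v)}\mu(dv)}{\int e^{-V(a,\cdot)}d\mu}
\]
is reversible for $P^a_\tau$ and is its only invariant probability measure. For Borel $\phi$ with values in a separable Hilbert space, $a\in\mathbb A$ and $u\ge1$,
\begin{equation}\label{mix}
\sup_v\Big\|P^a_u\phi(v)-\int\phi\,d\mu^a\Big\|\le Ce^{-cu}\sup_vP^a_1\|\phi\|(v).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: integrability.} Put $G_k(a)=\sum_iG_k^{(i)}(w)\psi_i(t)/i!$. These distributions are bounded in $\C^{-\kappa}\cap H^{-\delta}$, and $G_{m+1}(a)=\lambda/(m+1)$. Set
\[
V_N(v)=\sum_k\langle G_k(a),\He_k(\pi_Nv;c_N)\rangle.
\]
By Proposition \ref{gauss2}, $\|V-V_N\|_{L^2(\mu)}\le CN^{-1/2}$. The difference lies in Wiener chaoses of order at most $m+1$. Hypercontractivity therefore gives
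\[
\mu(|V-V_N|>1)\le C\exp(-cN^{1/(m+1)}).
\]
In $V_N$ we may replace each $G_k(a)$ by a smooth Fourier truncation at frequency $CN$, whose supremum norm is $O(N^\kappa)$. Then $V_N$ is the integral of a polynomial in $\pi_Nv$ with leading term $\frac\lambda{m+1}(\pi_Nv)^{m+1}$ and with other coefficients $O(N^\kappa\log^m2N)$. Since $(m+1)\kappa=\frac1{2(m+1)}$, we get $V_N\ge-CN^{2/(3m+3)}$.

The two bounds give $\mu(V<-r)\le Ce^{-cr^{3/2}}$ for $r>0$. The same argument applies to each $V_N$, uniformly in $N$. So $e^{-V}$ is bounded in $L^p(\mu)$, and $e^{-V_N}\to e^{-V}$ in $L^1(\mu)$. As $V$ has mean zero, Jensen's inequality gives $\int e^{-V}d\mu\ge1$.

\textbf{Step 2: reversibility.} The equation $dY^N=-(AY^N+\nabla V_N(Y^N))d\tau+\sqrt2\,dW$ is the product of a finite-dimensional gradient diffusion and an Ornstein--Uhlenbeck process. It is reversible for $e^{-V_N}\mu$. If it starts from $v$, then $y^N=Y^N-Z^v$ solves
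\[
\partial_\tau y^N+Ay^N=\pi_N\Big(-\lambda(\pi_Ny^N)^m+\sum_{j<m}b_j^N(\pi_Ny^N)^j\Big),\qquad y^N_0=0.
\]
By \eqref{approx}, $b^N_j\to(\partial_2^jg)(a,Z^v)/j!$ in $L^q_{\rm loc}\C^{-\kappa}$, in probability. The $\pi_N$ are uniformly bounded and converge strongly to the identity on each $\C^\alpha$. Since the limiting solution $Y$ is global, continuous dependence in the contraction argument gives $Y^N_\tau\to Y_\tau$ in probability, for each $v$ and $\tau$. For bounded continuous $\phi,\phi'$ we may thus pass to the limit in the symmetric expression $\int\phi(v)\,\E\phi'(Y^N_\tau)\,e^{-V_N(v)}\mu(dv)$.

\textbf{Step 3: mixing.} Let $Y^v$ and $Y^{v'}$ be frozen solutions with the same noise and arbitrary initial values. By \eqref{mom1}, $Y_1^v-Y_1^{v'}$ has moments in $\C^{3/2}$ bounded independently of $v,v',a$. Apply Lemma \ref{entropy} on $[1,2]$ with $\mathfrak g=0$. The moments of $\Lambda$ are bounded by \eqref{prod1} and \eqref{mom1}. Joint convexity of the entropy gives
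\[
\Ent\big(P_2^a(v,\cdot)\,|\,P_2^a(v',\cdot)\big)\le\E\,\Ent\big(P_1^a(Y_1^v,\cdot)\,|\,P_1^a(Y_1^{v'},\cdot)\big)\le C.
\]
Hence $d_{\rm TV}(P^a_2(v,\cdot),P_2^a(v',\cdot))\le1-\frac12e^{-C}$ for all $v,v'$. So $P_2^a$ is a strict contraction in total variation. This gives uniqueness and $d_{\rm TV}(P_u^a(v,\cdot),\mu^a)\le Ce^{-cu}$. Writing $P_u^a\phi=P^a_{u-1}(P_1^a\phi)$ gives \eqref{mix}.
\end{proof}

The averaged drift is
\[
\bar f(a)=\int f(a,v)\,\mu^a(dv).
\]

\begin{lemma}\label{fbar}
The map $\bar f$ is continuous from $\mathbb A$ to $H^{s-1}$ and is bounded in every $H^{-\alpha}$, $\alpha>0$. It is twice differentiable in $w\in H^s$, with derivatives bounded on $\mathbb A$. The same holds with $s-\delta$ in place of $s$.
\end{lemma}

\begin{proof}
By \eqref{wick} and \eqref{prod1}, $f(a,v)$ and $V(a,v)$ are polynomial in $w$. They and their derivatives are bounded on $\mathbb A$ by $C|\Xi(t,v)|_{-\delta/2}$. By Propositions \ref{gauss2} and \ref{ergodic}, the $w$-derivatives of any fixed order of $e^{-V}$ and $fe^{-V}$ are bounded in $L^1(\mu)$, uniformly on $\mathbb A$. Integrating Taylor's formula shows that $\int fe^{-V}d\mu$ and $\int e^{-V}d\mu$ are smooth in $w$ with bounded derivatives. The second integral is at least $1$, so the same is true of their quotient.

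The bound in $H^{-\alpha}$ follows from \eqref{prod1} in the same way. Continuity in $t$ holds because $t\mapsto\Xi(t,\cdot)$ is continuous in $L^p(\mu;\C^{-\delta/2})$, by Propositions \ref{gauss1} and \ref{gauss2}. The last claim follows from the last sentence of Lemma \ref{products}.
\end{proof}

The averaged equation is
\begin{equation}\label{avg}
\partial_t^2\bar X_t=-A\bar X_t+\bar f(\bar a_t)+\sigma\dot W^1_t,\qquad\bar X_t=\Psi_t+\bar w_t,\quad\bar a_t=(t,\bar w_t),
\end{equation}
with initial value $U_0$. For $\bar U=(\bar w,\partial_t\bar w)$ it reads $\bar U_t=S_tU_0+\int_0^tS_{t-r}\iota\bar f(\bar a_r)dr$. By Lemma \ref{fbar} it has a unique maximal solution, whose lifetime $\bar\zeta>0$ does not depend on $\delta$. Both $\bar U$ and $\bar\zeta$ are determined by $W^1$.

\section{A priori bounds and auxiliary processes}

Fix $0<T<\bar\zeta$ and let $R=1+\sup_{t\le T}\|\bar U_t\|_{\HH^s}$. Define
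\[
T_\eps=T\wedge\inf\{t<\zeta^\eps:\|U^\eps_t-\bar U_t\|_{\HH^s}\ge1\}.
\]
By Theorem \ref{exist}, $T_\eps<\zeta^\eps$. After $T_\eps$ we let the wave evolve freely:
\[
\hat U_t=(\hat w_t,\partial_t\hat w_t)=S_{t-t\wedge T_\eps}U^\eps_{t\wedge T_\eps},\qquad t\le T.
\]
Then $\|\hat U_t\|_{\HH^s}\le R$. We use the fast time $\tau\in[0,T/\eps]$, the Wiener process $W_\tau=\eps^{-1/2}W^2_{\eps\tau}$ and its filtration $(\F_\tau)$. Let $\hat Y$ solve \eqref{inputeq} from $Y_0$ with the input $a_\tau=(\eps\tau,\hat w_{\eps\tau})$. By uniqueness, $\hat Y_\tau=Y^\eps_{\eps\tau}$ for $\eps\tau\le T_\eps$. Hence
\begin{equation}\label{hatU}
\hat U_t=S_tU_0+\int_0^{t\wedge T_\eps}S_{t-r}\iota f(a_{r/\eps},\hat Y_{r/\eps})\,dr.
\end{equation}

\begin{lemma}\label{apriori}
For $\eps\le t'\le t\le T$,
\begin{equation}\label{predict}
\|\hat U_t-S_{t-t'}\hat U_{t'}\|_{L^p(\Omega;\HH^s)}\le C(t-t').
\end{equation}
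Let $\tau\ge1$ and $a=(t,w)\in\mathbb A$, with $t$ deterministic and $w$ random. For $\phi=f$ or $\phi=g$,
\begin{equation}\label{resid}
\|\phi(a_\tau,\hat Y_\tau)-\phi(a,\hat Y_\tau)\|_{L^p(\Omega;H^{\beta-1})}\le C\big(|t-\eps\tau|^\theta+\|w-\hat w_t\|_{L^{2p}(\Omega;H^s)}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{hatU}, \eqref{prod1} and \eqref{mom1}.

The path $\hat w$ is bounded by $R$ in $H^s$ and is $R$-Lipschitz in $H^{s-1}$. As $s-2\beta\ge\theta$, interpolation gives $\|\hat w_t-\hat w_{\eps\tau}\|_{2\beta}\le C|t-\eps\tau|^\theta$. We pass from $a_\tau$ to $a$ in \eqref{wick} in three moves. Replacing $\eps\tau$ by $t$ in $\Xi$ costs $C|t-\eps\tau|^\theta$, by \eqref{mom2} and the first bound in \eqref{prod2}. Replacing $\hat w_{\eps\tau}$ by $\hat w_t$ costs the same, by \eqref{mom1} and the second bound in \eqref{prod2}. Replacing $\hat w_t$ by $w$ costs the last term in \eqref{resid}, by \eqref{mom1} and \eqref{prod1}.
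\end{proof}

\begin{lemma}\label{compare}
Let $u>0$ and $\tau-u\ge1$. Let $a=(t,w)\in\mathbb A$, with $t$ deterministic and $w$ measurable with respect to $\F_{\tau-u}$. Let $\phi$ be a Borel function with values in a separable Hilbert space, possibly depending measurably on $a$. Suppose that $\|\phi(\hat Y_\tau)\|_{L^{2p}(\Omega)}\le1$ and $\sup_vP^a_u\|\phi\|^2(v)\le1$. Then
\begin{multline*}
\big\|\E[\phi(\hat Y_\tau)|\F_{\tau-u}]-P^a_u\phi(\hat Y_{\tau-u})\big\|_{L^p(\Omega)}\\
\le C(1+u)^2\Big((|t-\eps\tau|+\eps u)^\theta+\|w-\hat w_t\|_{L^{8p}(\Omega;H^s)}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Call the last bracket $\mathsf D$. Apply Lemma \ref{entropy} on $[\tau-u,\tau]$ with $v'=v=\hat Y_{\tau-u}$. Minkowski's inequality and \eqref{resid} give $\|J\|_{L^{2p}(\Omega)}\le Cu^\beta\mathsf D^2$. All moments of $\Lambda$ are bounded on this interval, by \eqref{prod1} and \eqref{mom1}. So the conditional entropy has $L^p(\Omega)$ norm at most $Cu^\beta(1+u^2)\mathsf D^2$. Now use \eqref{hell} and the Cauchy--Schwarz inequality.
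\end{proof}

Define the fluctuation of the slow drift by
\[
F_\tau=f(a_\tau,\hat Y_\tau)-\bar f(a_\tau).
\]

\begin{lemma}\label{local}
For $u\ge0$ and $1+u\le\tau\le T/\eps$,
\begin{equation}\label{loceq}
\big\|\E[F_\tau|\F_{\tau-u}]\big\|_{L^p(\Omega;H^{s-1})}\le C\big(e^{-cu}+\eps^\theta(1+u)^3\big),
\end{equation}
where $c$ is the constant in \eqref{mix}.
\end{lemma}

\begin{proof}
For $u\le1$ this follows from \eqref{mom1}. Let $u\ge1$. We predict the slow state by the free wave: let $w$ be the first component of $S_{\eps u}\hat U_{\eps(\tau-u)}$. It is $\F_{\tau-u}$-measurable and $\|w\|_s\le R$. By \eqref{predict}, $w-\hat w_{\eps\tau}$ is $O(\eps u)$ in every $L^p(\Omega;H^s)$.

Put $a=(\eps\tau,w)$ and $\phi=f(a,\cdot)-\bar f(a)$. Since $a$ and $a_\tau$ have the same time component, \eqref{prod1}, \eqref{mom1} and Lemma \ref{fbar} give
\[
\|F_\tau-\phi(\hat Y_\tau)\|_{L^p(\Omega;H^{s-1})}\le C\eps u.
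\]
By \eqref{mom1}, a fixed multiple of $\phi$ satisfies the hypotheses of Lemma \ref{compare}. So $\E[\phi(\hat Y_\tau)|\F_{\tau-u}]$ differs from $P^a_u\phi(\hat Y_{\tau-u})$ by at most $C\eps^\theta(1+u)^3$ in $L^p(\Omega;H^{s-1})$. Finally $\int\phi\,d\mu^a=0$, so \eqref{mix} gives $\|P_u^a\phi\|_{s-1}\le Ce^{-cu}$.
\end{proof}

\section{Main result}

We now compare \eqref{slow} with the averaged equation \eqref{avg}. The rough part $\Psi$ cancels in the difference, so
\[
\big(X^\eps-\bar X,\ \dot X^\eps-\dot{\bar X}\big)=U^\eps-\bar U.
\]
In the two theorems, $s$ denotes any number smaller than $1$. It suffices to prove them for $s=1-\delta$ with arbitrarily small $\delta$ as in \eqref{param}.

\begin{theorem}\label{strong}
Assume (A1)--(A3). For almost every realization of $W^1$ and all $0<T<\bar\zeta$, $s<1$ and $p\ge1$, there is a constant $C$ such that for all $\eps$,
\begin{equation}\label{rate}
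\E\Big[1\wedge\sup_{t\le T}\big(\|X^\eps_t-\bar X_t\|_s^2+\|\dot X^\eps_t-\dot{\bar X}_t\|_{s-1}^2\big)^{p/2}\Big]\le C\eps^{p/2}.
\end{equation}
The supremum is read as $+\infty$ when $\zeta^\eps\le T$. In particular, $\mathbb P(\zeta^\eps\le T)$ tends to zero faster than any power of $\eps$.
\end{theorem}

For smooth $\phi$ put $\mathsf f_t^\phi=\langle f(\bar a_t,\cdot)-\bar f(\bar a_t),\phi\rangle$. Let $\mathcal B$ be the centered Gaussian process with independent increments and
\[
\E\langle\mathcal B_t,\phi\rangle^2=2\int_0^t\!\int_0^\infty\!\int\mathsf f^\phi_r\,P_u^{\bar a_r}\mathsf f^\phi_r\,d\mu^{\bar a_r}\,du\,dr.
\]
This covariance is nonnegative by reversibility, and it has finite trace in $H^{s-1}$ by \eqref{mix}.

\begin{theorem}\label{normal}
In the setting of Theorem \ref{strong}, the following hold.

(i) Let $\Phi:C([0,T];\HH^s)\to\mathbb R$ be bounded, with bounded first and second Fr\'echet derivatives. For every $\gamma<1$,
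\[
\big|\E[\Phi(U^\eps);\zeta^\eps>T]-\Phi(\bar U)\big|\le C_{\Phi,\gamma}\,\eps^\gamma.
\]

(ii) The process $\eps^{-1/2}(U^\eps-\bar U)$, set to zero when $\zeta^\eps\le T$, converges in law in $C([0,T];\HH^s)$ to $(\eta,\partial_t\eta)$, where
\begin{equation}\label{limit}
\partial_t^2\eta_t=-A\eta_t+D_w\bar f(\bar a_t)\eta_t+\dot{\mathcal B}_t,\qquad\eta_0=0,\quad\partial_t\eta_t|_{t=0}=0.
\end{equation}

(iii) Suppose that $f_k(X_0)$ is not the zero function for some $k\ge1$. Then the left side of \eqref{rate} is at least $c\eps^{p/2}$ for small $\eps$.
\end{theorem}

Both proofs rest on the following lemma. Let $\ell=\lceil c^{-1}\log(1/\eps)\rceil$, with $c$ as in \eqref{loceq}, and define
\[
\Gamma_\tau=\mathbf 1_{\{\tau\ge\ell+1\}}S_{-\eps\tau}\iota F_\tau,\qquad M^\eps_t=\sqrt\eps\int_0^{t/\eps}\Gamma_\tau\,d\tau,\qquad I^\eps_t=\int_0^tS_{-r}\iota F_{r/\eps}\,dr.
\]
We put $\F_\tau=\F_0$ for $\tau<0$. By \eqref{mom1}, \eqref{mom3} and \eqref{loceq},
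\begin{equation}\label{layer}
\Big\|\sup_{t\le T}\|I^\eps_t-\sqrt\eps M^\eps_t\|_{\HH^s}\Big\|_{L^p(\Omega)}\le C\eps\ell,\qquad\big\|\E[\Gamma_\tau|\F_{\tau-\ell}]\big\|_{L^p(\Omega;\HH^s)}\le C\eps^\theta\ell^3.
\end{equation}

\begin{lemma}\label{mart}
For $p\ge2$, integers $0\le L\le\ell$ and $0\le\tau_1\le\tau_2\le T/\eps$,
\[
\Big\|\int_{\tau_1}^{\tau_2}\E[\Gamma_\tau|\F_{\tau-L}]\,d\tau\Big\|_{L^p(\Omega;\HH^s)}\le C(\tau_2-\tau_1)^{1/2}\big(e^{-cL}+\eps^{1/4}\big).
\]
In particular, $M^\eps$ is bounded in $L^p(\Omega;C^{1/4}([0,T];\HH^s))$ uniformly in $\eps$.
\end{lemma}

\begin{proof}
Write
\[
\E[\Gamma_\tau|\F_{\tau-L}]=\sum_{j=L}^{\ell-1}\mathcal D^j_\tau+\E[\Gamma_\tau|\F_{\tau-\ell}],\qquad\mathcal D^j_\tau=\E[\Gamma_\tau|\F_{\tau-j}]-\E[\Gamma_\tau|\F_{\tau-j-1}].
\]
Fix $j$. The integral of $\mathcal D^j$ over $[n,n+1]\cap[\tau_1,\tau_2]$ is $\F_{n+1-j}$-measurable and has conditional mean zero given $\F_{n-1-j}$. These integrals therefore form a martingale difference sequence along even $n$, and another along odd $n$. Burkholder's inequality in Hilbert space and \eqref{loceq} give
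\[
\Big\|\int_{\tau_1}^{\tau_2}\mathcal D^j_\tau\,d\tau\Big\|_{L^p(\Omega;\HH^s)}\le C(\tau_2-\tau_1)^{1/2}\big(e^{-cj}+\eps^\theta\ell^3\big).
\]
By \eqref{layer}, the last term of the decomposition contributes at most
\[
C(\tau_2-\tau_1)\eps^\theta\ell^3\le C(\tau_2-\tau_1)^{1/2}\eps^{\theta-1/2}\ell^3.
\]
Summing over $j$ and using $\theta\ge15/16$ proves the estimate. For $L=0$ it gives $\|M^\eps_t-M^\eps_{t'}\|_{L^p(\Omega;\HH^s)}\le C|t-t'|^{1/2}$ for all $p$, and Kolmogorov's criterion applies.
\end{proof}

\subsection{Proof of Theorem \ref{strong}}

For $t\le T_\eps$,
\begin{equation}\label{diff}
U^\eps_t-\bar U_t=\int_0^tS_{t-r}\iota\big[\bar f(r,w^\eps_r)-\bar f(r,\bar w_r)\big]dr+S_tI^\eps_t.
\end{equation}
Let $\mathsf e_\eps=\sup_{t\le T_\eps}\|U^\eps_t-\bar U_t\|_{\HH^s}$. Lemma \ref{fbar} and Gronwall's inequality give $\mathsf e_\eps\le C\sup_{t\le T}\|I^\eps_t\|_{\HH^s}$. By \eqref{layer} and Lemma \ref{mart},
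\begin{equation}\label{err}
\|\mathsf e_\eps\|_{L^p(\Omega)}\le C\sqrt\eps\qquad\text{for every }p<\infty.
\end{equation}
Always $\mathsf e_\eps\le1$, and $\mathsf e_\eps=1$ when $T_\eps<T$. So the random variable in \eqref{rate} equals $\mathsf e_\eps^p$. \qed

\subsection{Proof of Theorem \ref{normal}}

\textbf{Step 1: linearization and proof of (i).} For a continuous path $I$, let $\mathcal RI=(\eta,\eta')$ solve
\[
(\eta_t,\eta'_t)=\int_0^tS_{t-r}\iota D_w\bar f(\bar a_r)\eta_r\,dr+S_tI_t.
\]
By Lemma \ref{fbar}, $\mathcal R$ is a bounded injective linear operator on $C([0,T];\HH^s)$ and on $C([0,T];\HH^{s-\delta})$. It does not depend on the fast noise. Taylor's formula in \eqref{diff} gives
\begin{equation}\label{lin}
\sup_{t\le T}\|U^\eps_t-\bar U_t-(\mathcal RI^\eps)_t\|_{\HH^s}\le C\mathsf e_\eps^2\qquad\text{on }\{T_\eps=T\}.
\end{equation}
By \eqref{err}, $\mathbb P(T_\eps<T)=O(\eps^p)$ for every $p$. Expanding $\Phi$ at $\bar U$, we obtain
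\[
\E[\Phi(U^\eps);\zeta^\eps>T]-\Phi(\bar U)=D\Phi(\bar U)\,\mathcal R\,\E I^\eps+O(\eps).
\]
By \eqref{layer}, $\sup_t\|\E I_t^\eps\|_{\HH^s}\le C\eps^\theta\ell^3$. As $\theta\to1$ when $\delta\to0$, this proves (i).

\textbf{Step 2: two-point functions.} Fix $h\in\HH^s$ with smooth components. Put $\gamma_\tau=(\Gamma_\tau,h)_{\HH^s}$ and
\[
\phi_t(v)=\big(S_{-t}\iota[f(\bar a_t,v)-\bar f(\bar a_t)],h\big)_{\HH^s},\qquad\mathcal K_t(u)=\int\phi_t\,P_u^{\bar a_t}\phi_t\,d\mu^{\bar a_t}.
\]
By \eqref{mix}, $|\mathcal K_t(u)|\le Ce^{-cu}$. We claim that for fixed $0\le t'<t\le T$ and $u>0$,
\begin{equation}\label{twopoint}
\E[\gamma_{t/\eps-u}\,\gamma_{t/\eps}\,|\,\F_{t'/\eps}]\longrightarrow\mathcal K_t(u)\quad\text{in }L^1(\Omega).
\end{equation}

Write $\tau=t/\eps$ and $P_u=P_u^{\bar a_t}$. By \eqref{err}, $\sup_{r\le T}\|\hat w_r-\bar w_r\|_s\to0$ in every $L^p(\Omega)$. Since $h$ is smooth, \eqref{resid} and the continuity of $\bar f$ and $S$ show that $\gamma_\tau-\phi_t(\hat Y_\tau)$ and $\gamma_{\tau-u}-\phi_t(\hat Y_{\tau-u})$ tend to zero in every $L^p(\Omega)$. Lemma \ref{compare} with $a=\bar a_t$ gives
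\[
\E[\phi_t(\hat Y_\tau)|\F_{\tau-u}]-P_u\phi_t(\hat Y_{\tau-u})\longrightarrow0\quad\text{in }L^2(\Omega).
\]
So we may replace the product in \eqref{twopoint} by $\tilde\phi(\hat Y_{\tau-u})$, where $\tilde\phi=\phi_tP_u\phi_t$. By \eqref{mom1}, $|\tilde\phi|\le C_u|\phi_t|$. For fixed $u'\ge1$, Lemma \ref{compare} and \eqref{mix} now give
\[
\limsup_{\eps\to0}\big\|\E[\tilde\phi(\hat Y_{\tau-u})|\F_{\tau-u-u'}]-\mathcal K_t(u)\big\|_{L^1(\Omega)}\le C_ue^{-cu'}.
\]
For small $\eps$ we have $t'/\eps\le\tau-u-u'$. Conditioning on $\F_{t'/\eps}$ and letting $u'\to\infty$ proves \eqref{twopoint}.

\textbf{Step 3: conditional moments.} Fix $t'<t$ and let $\mathsf m_\eps=(M^\eps_t-M^\eps_{t'},h)_{\HH^s}$. Split the integral defining $\mathsf m_\eps$ at $t'/\eps+\ell$. By \eqref{layer},
\begin{equation}\label{mean}
\big\|\E[\mathsf m_\eps|\F_{t'/\eps}]\big\|_{L^1(\Omega)}\le C\big(\sqrt\eps\,\ell+\eps^{\theta-1/2}\ell^3\big)\longrightarrow0.
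\end{equation}
Fix an integer $L$. Put $\gamma^L_\tau=\gamma_\tau-\E[\gamma_\tau|\F_{\tau-L}]$ and $\mathsf m_\eps^L=\sqrt\eps\int_{t'/\eps}^{t/\eps}\gamma^L_\tau\,d\tau$. Lemma \ref{mart} gives $\|\mathsf m_\eps-\mathsf m_\eps^L\|_{L^2(\Omega)}\le Ce^{-cL}+o(1)$. Since $\E[\gamma_\tau^L|\F_{\tau-L}]=0$,
\[
\E[(\mathsf m^L_\eps)^2|\F_{t'/\eps}]=2\int_{t'}^t\int_0^{L\wedge((r-t')/\eps)}\E[\gamma^L_{r/\eps-u}\,\gamma^L_{r/\eps}\,|\,\F_{t'/\eps}]\,du\,dr.
\]
By \eqref{loceq}, replacing $\gamma^L$ by $\gamma$ here costs at most $CLe^{-cL}+o(1)$ in $L^1(\Omega)$. We let $\eps\to0$, using \eqref{twopoint} and dominated convergence, and then let $L\to\infty$. This gives
\begin{equation}\label{var}
\E[\mathsf m_\eps^2|\F_{t'/\eps}]\longrightarrow\int_{t'}^tq_r\,dr\quad\text{in }L^1(\Omega),\qquad q_r=2\int_0^\infty\mathcal K_r(u)\,du.
\end{equation}

\textbf{Step 4: proof of (ii).} By Lemma \ref{mart} and the compactness of $\HH^s\subset\HH^{s-\delta}$, the laws of $M^\eps$ are tight in $C([0,T];\HH^{s-\delta})$. Let $M$ be a limit point. All moments are uniformly bounded, so \eqref{mean} and \eqref{var} pass to the limit. They show that $(M,h)_{\HH^s}$ is a continuous martingale in the filtration of $M$, with deterministic bracket $\int_0^tq_r\,dr$.

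This holds for every smooth $h$. By L\'evy's theorem, $M$ is Gaussian with independent increments, and it has the law of $\int_0^\cdot S_{-r}\iota\,d\mathcal B_r$. Thus $\mathcal RM$ is the mild solution of \eqref{limit}. By \eqref{layer}, \eqref{err} and \eqref{lin}, $\eps^{-1/2}(U^\eps-\bar U)$ converges in law to $\mathcal RM$ in $C([0,T];\HH^{1-2\delta})$. As $\delta$ is arbitrarily small, (ii) follows.

\textbf{Step 5: proof of (iii).} Take $h=(0,1)$. Since $\Psi_0=0$, the function $\phi_0(v)$ equals $\sum_{k\ge1}\langle\Xi_{0k}(0,v),f_k(X_0)\rangle$ up to a constant. The terms lie in different Wiener chaoses of $\mu$. The $k$-th has variance
\[
k!\sum_{n_1,\dots,n_k}\big|\widehat{f_k(X_0)}(n_1+\dots+n_k)\big|^2\prod_j\langle n_j\rangle^{-2},
\]
which is positive for some $k$. So $\phi_0$ is not almost surely constant. By continuity in $L^2(\mu)$, neither is $\phi_r$ for small $r$.

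The semigroup $P_u^{\bar a_r}$ is symmetric on $L^2(\mu^{\bar a_r})$, and it is strongly continuous because the paths are continuous. Hence
\[
q_r=2\int_0^\infty\|P^{\bar a_r}_{u/2}\phi_r\|^2_{L^2(\mu^{\bar a_r})}\,du>0
\]
for small $r$. So $M$, and with it $\mathcal RM$, is not almost surely zero. Part (ii) and the portmanteau theorem give (iii). \qed

\begin{remark}
Integrating over $W^1$ gives an unconditional statement. Under the joint law of the two noises,
\[
\lim_{K\to\infty}\limsup_{\eps\to0}\mathbb P\Big(\bar\zeta>T,\ \sup_{t\le T}\|U^\eps_t-\bar U_t\|_{\HH^s}>K\sqrt\eps\Big)=0.
\]
We do not claim that the constant in \eqref{rate} is integrable in $W^1$, and we do not obtain the endpoint $\gamma=1$ in Theorem \ref{normal}(i).
\end{remark}

\begin{remark}
Here is a fully coupled double-well example with $\bar\zeta=\infty$. Let $f=c_1x+c_2y$ and $g=-y^3+c_3y+x$, with arbitrary real $c_i$. Then $\mu^{(t,w)}$ is proportional to $e^{\langle w,v\rangle}\mu^{(t,0)}$. Let $\mathbf m$ be its mean. Fernique's theorem and Proposition \ref{ergodic} give $\int e^{c\|v\|_{-\delta}^2}d\mu^{(t,0)}\le C$ for $t\le T$. The entropy inequality and Jensen's inequality then yield
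\[
c\|\mathbf m\|_{-\delta}^2\le C+\Ent(\mu^{(t,w)}|\mu^{(t,0)})\le C+\|w\|_s\big(\|\mathbf m\|_{-\delta}+C\big).
\]
So $\bar f=c_1(\Psi_t+w)+c_2\mathbf m$ grows at most linearly in $w$, and both theorems hold for every $T$.
\end{remark}

\section{Auxiliary lemma}

It remains to prove the Gaussian estimates of Section 2. They are variants of the bounds in \cite{DD,GKO,MW}. We use the elementary inequality
\begin{equation}\label{conv}
\sum_{n'\in\mathbb Z^2}\langle n'\rangle^{-\alpha_1}\langle n-n'\rangle^{-\alpha_2}\lesssim\langle n\rangle^{2-\alpha_1-\alpha_2},\qquad\alpha_1,\alpha_2<2<\alpha_1+\alpha_2.
\end{equation}
An exponent equal to $2$ may be lowered slightly before \eqref{conv} is applied.

\begin{lemma}\label{chaos}
Let $Z$ be a centered, translation-invariant Gaussian distribution on $\mathbb T^2$ with $\varrho(n):=\E|\hat Z(n)|^2\le C\langle n\rangle^{-2}$. Let $c_N^Z$ be the pointwise variance of $\pi_NZ$ and let $\Theta_N=\He_k(\pi_NZ;c_N^Z)$. Put $\Theta_1'=\Theta_1$ and $\Theta_N'=\Theta_N-\Theta_{N/2}$ for $N\ge2$. For deterministic $\phi$ and $\psi$,
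\begin{align}
\|\langle\Theta_N',\phi\rangle\|_{L^p(\Omega)}&\lesssim N^{-\alpha}\|\phi\|_{3\alpha/2-1},&&0<\alpha\le1/2,\label{ch1}\\
\|\psi\Theta_N'\|_{L^p(\Omega;\C^{-7\alpha})}&\lesssim N^{-\alpha}|\psi|_{-\alpha},&&0<\alpha\le1/4,\label{ch2}\\
\|\psi\Theta_N'\|_{L^p(\Omega;H^{2\beta-1})}&\lesssim N^{-\beta/2}\|\psi\|_{3\beta-1}.\label{ch3}
\end{align}
\end{lemma}

\begin{proof}
The Fourier coefficients of $\Theta_N'$ are orthogonal. For $N\ge2$, Wick's formula gives
\[
\E|\hat\Theta'_N(n)|^2=k!\sum_{n_1+\dots+n_k=n}\Big(\prod_j\chi(n_j/N)-\prod_j\chi(2n_j/N)\Big)^2\prod_j\varrho(n_j).
\]
In each nonzero term some $|n_j|\ge cN$, and then $\varrho(n_j)\lesssim N^{-2\alpha}\langle n_j\rangle^{2\alpha-2}$. By \eqref{conv},
\begin{equation}\label{spec}
\E|\hat\Theta_N'(n)|^2\lesssim N^{-2\alpha}\langle n\rangle^{3\alpha-2}.
\end{equation}
This also holds for $N=1$. It proves \eqref{ch1} for $p=2$. With $\alpha=\beta/2$, \eqref{spec} and \eqref{conv} give
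\[
\E\|\psi\Theta_N'\|_{2\beta-1}^2=\sum_{n,n'}\langle n\rangle^{4\beta-2}|\hat\psi(n')|^2\,\E|\hat\Theta_N'(n-n')|^2\lesssim N^{-\beta}\sum_{n'}\langle n'\rangle^{6\beta-2}|\hat\psi(n')|^2.
\]
This is \eqref{ch3} for $p=2$. Hypercontractivity extends both bounds to all $p$.

For \eqref{ch2}, let $\mathsf k_j$ be the kernel of the $j$-th Littlewood--Paley block. The $j$-th block of $\psi\Theta_N'$ at a point $\xi$ is $\langle\Theta_N',\psi\,\mathsf k_j(\xi-\cdot)\rangle$. Choose $r$ with $2/r=2-4\alpha$, so that $B^{-\alpha}_{r,\infty}\subset H^{2\alpha-1}$. By \eqref{rule1},
\[
\|\psi\,\mathsf k_j(\xi-\cdot)\|_{2\alpha-1}\lesssim|\psi|_{-\alpha}\|\mathsf k_j\|_{B^{2\alpha}_{r,\infty}}\lesssim2^{6\alpha j}|\psi|_{-\alpha}.
\]
By \eqref{ch1}, the block has $L^p(\Omega)$ norm at most $CN^{-\alpha}2^{6\alpha j}|\psi|_{-\alpha}$, uniformly in $\xi$. Integrating in $\xi$, summing over $j$ and using the Besov embedding for large $p$ gives \eqref{ch2}.
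\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss2}]
The bounds of Lemma \ref{chaos} are summable over dyadic $N$. This gives all the assertions with $c_N^Z$ in place of $c_N$. Here $\varrho(n)=(1-e^{-2\tau\langle n\rangle^2})\langle n\rangle^{-2}$, so $c_N-c_N^Z$ converges and is bounded by $C(1+\log_+\tau^{-1})$. It vanishes when $\tau=\infty$. Finally, $\He_k(\cdot\,;c_N)$ is a fixed linear combination of the polynomials $(c_N-c_N^Z)^j\He_{k-2j}(\cdot\,;c_N^Z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss1}]
Here $\E$ refers to $W^1$. For $t\le T$ we have $\E|\hat\Psi_t(n)|^2\lesssim\langle n\rangle^{-2}$, so Lemma \ref{chaos} with $\psi=1$ gives the convergence. Also $\E|\partial_t\hat\Psi_t(n)|^2\lesssim1$. Hence, for $0<\gamma<1$,
\[
\E|\hat\Psi_t(n)-\hat\Psi_{t'}(n)|^2\lesssim\min\big(|t-t'|^2,\langle n\rangle^{-2}\big)\le|t-t'|^{2\gamma}\langle n\rangle^{2\gamma-2}.
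\]
By multilinearity of the Wick product,
\[
\psi_i(t)-\psi_i(t')=\sum_{j<i}{:}(\Psi_t-\Psi_{t'})\Psi_t^j\Psi_{t'}^{i-1-j}{:}\,.
\]
The variance of a Fourier coefficient of each term is at most $i!$ times the convolution of the spectra of its factors. By \eqref{conv},
\[
\E|\hat\psi_i(t,n)-\hat\psi_i(t',n)|^2\lesssim|t-t'|^{2\gamma}\langle n\rangle^{2\gamma'-2},\qquad\gamma<\gamma'<1.
\]
So the $j$-th block of the increment has pointwise variance at most $C|t-t'|^{2\gamma}2^{2\gamma'j}$. As $\gamma<\gamma'$ are arbitrary, hypercontractivity, the Besov embedding and Kolmogorov's criterion give the stated regularity.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, Bull. Sci. Math. 130 (2006).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.

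\bibitem{Ba} I. Bailleul, Uniqueness of the $\Phi^4_3$ measures on closed Riemannian $3$-manifolds, arXiv:2306.07616.

\bibitem{BDW} R. Bauerschmidt, B. Dagallier, H. Weber, Holley--Stroock uniqueness method for the $\varphi^4_2$ dynamics, arXiv:2504.08606.

\bibitem{BN} N. Berglund, R. Nader, Concentration estimates for slowly time-dependent singular SPDEs on the two-dimensional torus, hal-03794269.

\bibitem{B1} C.-E. Br\'ehier, Strong and weak orders in averaging for SPDEs, Stochastic Process. Appl. 122 (2012).

\bibitem{B2} C.-E. Br\'ehier, Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component, Stochastic Process. Appl. 130 (2020).

\bibitem{BKS} O. Butkovsky, A. Kulik, M. Scheutzow, Generalized couplings and ergodic rates for SPDEs and other Markov models, Ann. Appl. Probab. 30 (2020).

\bibitem{C1} S. Cerrai, A Khasminskii type averaging principle for stochastic reaction-diffusion equations, Ann. Appl. Probab. 19 (2009).

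\bibitem{C3} S. Cerrai, Normal deviations from the averaged motion for some reaction-diffusion equations with fast oscillating perturbation, J. Math. Pures Appl. 91 (2009).

\bibitem{C2} S. Cerrai, Averaging principle for systems of reaction-diffusion equations with polynomial nonlinearities perturbed by multiplicative noise, SIAM J. Math. Anal. 43 (2011).

\bibitem{CF} S. Cerrai, M. Freidlin, Averaging principle for a class of stochastic reaction-diffusion equations, Probab. Theory Related Fields 144 (2009).

\bibitem{DD} G. Da Prato, A. Debussche, Strong solutions to the stochastic quantization equations, Ann. Probab. 31 (2003).

\bibitem{FWL} H. Fu, L. Wan, J. Liu, Strong convergence in averaging principle for stochastic hyperbolic-parabolic equations with two time-scales, Stochastic Process. Appl. 125 (2015).

\bibitem{FWLL} H. Fu, L. Wan, J. Liu, X. Liu, Strong convergence rate in averaging principle for stochastic hyperbolic-parabolic equations with two time-scales, arXiv:1611.09080.

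\bibitem{FWLL2} H. Fu, L. Wan, J. Liu, X. Liu, Weak order in averaging principle for stochastic wave equations with a fast oscillation, arXiv:1701.07984.

\bibitem{GSX} Y. Ge, X. Sun, Y. Xie, Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise, arXiv:2101.09076.

\bibitem{GKO} M. Gubinelli, H. Koch, T. Oh, Renormalization of the two-dimensional stochastic nonlinear wave equations, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, Kybernetika 4 (1968).

\bibitem{Mc} D. L. McLeish, A maximal inequality and dependent strong laws, Ann. Probab. 3 (1975).

\bibitem{MW} J.-C. Mourrat, H. Weber, Global well-posedness of the dynamic $\Phi^4$ model in the plane, Ann. Probab. 45 (2017).

\bibitem{RXY1} M. R\"ockner, L. Xie, L. Yang, Averaging principle and normal deviations for multi-scale stochastic hyperbolic-parabolic equations, arXiv:2011.05571.

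\bibitem{RXY2} M. R\"ockner, L. Xie, L. Yang, Asymptotic behavior of multiscale stochastic partial differential equations with H\"older coefficients, J. Funct. Anal. 285 (2023), 110103.

\bibitem{Si} B. Simon, The $P(\phi)_2$ Euclidean (Quantum) Field Theory, Princeton University Press, 1974.

\bibitem{TW} P. Tsatsoulis, H. Weber, Spectral gap for the stochastic quantization equation on the 2-dimensional torus, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).

\end{thebibliography}

\end{document}
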